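\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Cv}{\mathbf{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{A short proof of the error bounds for intrinsic expansions\\ of averaged diffusions}
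\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pagliarani, Pascucci and Pignotti on the short-time accuracy of intrinsic Taylor expansions for degenerate diffusions of Kolmogorov type. The proof covers every order of the expansion and every admissible regularity of the payoff, under the same local assumptions on the generator. A dilation extracts the gain due to the payoff, It\^o's formula represents the error, and one Euler step makes the resulting time integral converge. No fundamental solution of a variable-coefficient operator, Schauder estimate or barrier function is needed.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent This note concerns the behaviour, for $t$ close to $T$, of
\begin{equation}\label{eq:u}
 u(t,x):=\Eb_{t,x}[\varphi(X_T)].
\end{equation}
Here $X$ is a continuous Feller process in $\R^d$ whose first $p_0$ coordinates are driven by noise, while the others arise by integration in time. The standard example is a Black--Scholes price together with its running integral,
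\begin{equation}\label{eq:BS}
 dX^1_t=X^1_t\,dW_t,\qquad dX^2_t=X^1_t\,dt,
\end{equation}
for which $u$ is the value of an arithmetic Asian option. Pagliarani, Pascucci and Pignotti \cite{PPP17} constructed closed-form approximations $U_N$ of $u$. Their main theorem bounds the error by a multiple of $(T-t)^{(N+k+1)/2}$, where $k$ is the intrinsic H\"older exponent of $\varphi$. Our purpose is to prove that theorem by elementary means.

The setting is that of \cite{PPP17}. We are given the operator
\begin{equation}\label{eq:A}
 \Ac=\frac12\sum_{i,j=1}^{p_0}a_{ij}(t,x)\p_{ij}+\sum_{i=1}^{p_0}a_i(t,x)\p_i+\langle Bx,\nabla\rangle,\qquad (t,x)\in\R\times\R^d,
\end{equation}
and the generator of $X$ agrees with $\Ac$ on a domain $D\subseteq\R^d$. Nothing is required of the generator outside $D$. We use only two properties of the continuous process $X$: it is strong Markov, and $g(X_s)-\int_t^s\Ac g(\nu,X_\nu)\,d\nu$ is a $\Pb_{t,x}$-martingale for every $g\in C_0^\infty(D)$.

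\begin{assumption}\label{assA}
The matrix $A_0=(a_{ij})_{i,j\le p_0}$, which we may take symmetric, satisfies $\mu M I\le A_0\le MI$ on $\R\times\R^d$, with constants $\mu,M>0$.
\end{assumption}

\begin{assumption}\label{assB}
The coordinates are divided into consecutive blocks of sizes $p_0\ge\dots\ge p_r\ge1$. The only non-zero blocks of the constant matrix $B$ are those in the positions $(j,j-1)$, $1\le j\le r$. They are denoted by $B_j$, and $B_j$ has rank $p_j$.
\end{assumption}

We write $Y=\p_t+\langle Bx,\nabla\rangle$ and $\Kc=\p_t+\Ac$. The result is Theorem \ref{th:main}. We first prove an estimate on the unit time interval, Theorem \ref{th:unit}, and then transfer it to $X$.

\subsection{Expansions at unit scale}

A translation and a dilation of ratio $\eps=\sqrt{T-t}$ turn $[t,T]$ into $[0,1]$ and $\Kc$ into an operator $L=L_0+\eps L_1+\cdots$. The payoff becomes a constant plus $\eps^kf$, with $f$ of size one. The expansion is exact on constants, so the factor $\eps^k$ comes out and the regularity of the payoff plays no further role.

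By construction, the approximate solution $V$ with datum $f$ satisfies $LV=O(\eps^{N+1})$. By It\^o's formula, the error is the time integral of $\Eb[LV(s,Z_s)]$, where $Z$ is the rescaled process. There is one obstacle: the second derivatives of $V$ are of order $(1-s)^{-1}$, which is not integrable. To remove it we freeze the diffusion coefficient on a short interval ending at $s$ and integrate by parts against the resulting Gaussian law. The singularity then improves to $(1-s)^{-\theta}$ with $\theta<1$.

\subsection{Comparison with earlier work}

The expansion extends that of \cite{LPP,PP} for parabolic operators. The improved rate for averaged diffusions was first found, in the scalar case and at low orders, by Gobet and Miri \cite{GM} through Malliavin calculus. For related results on hypoelliptic densities, see \cite{Pigato,IB}.

The only proof of Theorem \ref{th:main} that we know of is the one in \cite{PPP17}. It relies on four tools:
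\begin{itemize}
 \item[-] the fundamental solution of $\Kc$ and its Gaussian bounds, which come from the parametrix method \cite{Polidoro,DFP};
 \item[-] Schauder estimates and Green functions, to show that $\Kc u=0$ on $D$;
 \item[-] a barrier on short cylinders, to localize;
 \item[-] a formula for the correctors as iterated integrals of operators, with a term-by-term analysis.
\end{itemize}
The case $k=0$ requires a separate integration by parts there. We use none of these four tools, and one argument covers all $k$. Apart from textbook stochastic calculus, our only input is the intrinsic Taylor formula of \cite{PPP16}, on which the definition of $U_N$ already rests and which the original proof also uses.

The individual devices have precedents. Rescaling is a standard route to heat kernel expansions: see \cite{CCMN} for parabolic operators and \cite{CHT} for hypoelliptic ones. Dynkin's formula is applied to an explicit approximation in \cite{YCW} and \cite{Nguyen}, for smooth elliptic diffusions; the latter paper then bounds the error by heat kernel estimates. The one-step Euler argument is due to Fournier and Printems \cite{FP} and was developed in \cite{DR,Romito} as a way to prove existence of densities. Moment bounds are used to localize the present class of processes in \cite{LaPP}. The Gaussian identities in our appendix are forms of those in \cite{LPP,PPP17}. What we add is the observation that, after rescaling, the Euler step can replace the whole regularity theory of $\Kc$ with no loss in the rate.

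\section{Kolmogorov groups and Gaussian kernels}\label{sec:prelim}

Fix $N\in\N_0$, $T>0$ and $\kappa\in[1,2[$.

\begin{notation}
The letter $C$ denotes a positive constant, and $w$ denotes a \emph{weight}, that is, a function $w(y)=C\exp(C|y|^\kappa)$. Both may change at each occurrence. Unless otherwise stated, they depend only on $M,\mu,B,T,N,\kappa$, on any weight given in the hypotheses, and on $p$ when the norm $\|\cdot\|_p$ of $L^p(\Pb)$ appears. Products of weights and polynomials are bounded by weights.
\end{notation}

Put $\sigma_j=2i+1$ if the $j$-th coordinate lies in the block of size $p_i$, $0\le i\le r$. Let $\delta_\lambda=\mathrm{diag}(\lambda^{\sigma_1},\dots,\lambda^{\sigma_d})$ for $\lambda>0$. Assumption \ref{assB} gives $\delta_\lambda B=\lambda^2B\delta_\lambda$ and
\begin{equation}\label{eq:expB}
 (e^{\tau B})_{ij}=(e^B)_{ij}\,\tau^{(\sigma_i-\sigma_j)/2},\qquad (e^B)_{ij}=0\ \text{ if }\sigma_i<\sigma_j.
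\end{equation}
As in \cite{LP}, we equip $\R\times\R^d$ with the group law and the dilations
\[
 (t,x)\circ(s,y)=(t+s,e^{sB}x+y),\qquad \delta_\lambda(t,x)=(\lambda^2t,\delta_\lambda x).
\]
The group law is polynomial and the dilations are automorphisms. For $\beta\in\N_0^d$, set
\[
 |\beta|_B=\sum_j\sigma_j\beta_j,\qquad [x]_B=\sum_j|x_j|^{1/\sigma_j},\qquad \|(t,x)\|_B=|t|^{1/2}+[x]_B.
\]
Then $\|\delta_\lambda z\|_B=\lambda\|z\|_B$. By homogeneity and compactness, $\|z\circ\zeta\|_B\le C(\|z\|_B+\|\zeta\|_B)$.

\begin{definition}
Let $[a]_{Y,\alpha}=\sup|h|^{-\alpha/2}|a(t+h,e^{hB}x)-a(t,x)|$, the supremum being over $t,x$ and $h\ne0$. A bounded function $a$ on $\R\times\R^d$ belongs to
\begin{itemize}
 \item[i)] $C_B^{0,1}$ if $[a]_{Y,1}<\infty$ and $a$ is uniformly Lipschitz in $x_1,\dots,x_{p_0}$;
 \item[ii)] $C_B^{1,1}$ if $[a]_{Y,2}<\infty$ and $\p_ia\in C_B^{0,1}$ for $i\le p_0$;
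 \item[iii)] $C_B^{n,1}$, $n\ge2$, if the Lie derivative $Ya$ is in $C_B^{n-2,1}$ and $\p_ia\in C_B^{n-1,1}$ for $i\le p_0$.
\end{itemize}
In each case the norm is $\sup|a|$ plus the seminorms and norms just listed.

For $0<k\le2r+1$, the space $C_B^k(\R^d)$ consists of the functions $\psi$ with $|\psi(x)-\psi(y)|\le c\,[x-y]_B^k$ for all $x,y$, and $\|\psi\|_{C_B^k}$ is the least such $c$. For $k=0$ we take the bounded continuous functions with the supremum norm.
\end{definition}

\begin{theorem}[Intrinsic Taylor formula \cite{PPP16}]\label{th:taylor}
If $a\in C_B^{N,1}$, the derivatives $Y^l\p^\beta a$ exist for $2l+|\beta|_B\le N$. For $\bar z\in\R\times\R^d$ and $0\le n\le N$, define the polynomial $\TT_n(a,\bar z)$ by
\begin{equation}\label{eq:Tn}
 \TT_n(a,\bar z)(\bar z\circ z)=\sum_{m=0}^n a^{[m]}(z),\qquad
 a^{[m]}(s,y)=\sum_{2l+|\beta|_B=m}\frac{Y^l\p^\beta a(\bar z)}{l!\,\beta!}\,s^ly^\beta .
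\end{equation}
Then $|a-\TT_N(a,\bar z)|(\bar z\circ z)\le c_B\|a\|_{C_B^{N,1}}\|z\|_B^{N+1}$, where $c_B$ does not depend on $a$, $\bar z$ or $z$.
\end{theorem}

Set $\TT_{-1}=0$ and suppose that $\|a\|_{C_B^{N,1}}\le M$. The polynomial $\sum_{m\le N}a^{[m]}$ is then bounded by $C$ on $\{\|z\|_B\le1\}$. By equivalence of norms in finite dimension, its coefficients are bounded by $C$ as well. Considering $\|z\|_B\le1$ and $\|z\|_B>1$ separately, we deduce
\begin{equation}\label{eq:taylor}
 |a-\TT_n(a,\bar z)|(\bar z\circ z)\le C\|z\|_B^{n+1},\qquad -1\le n\le N.
\end{equation}
In particular, $a$ is continuous.

Next, let $J$ be the $d\times p_0$ matrix that includes the first block in $\R^d$. For a constant symmetric matrix $A$ with $\mu MI\le A\le MI$, put
\begin{equation}\label{eq:cov}
 \Cv_A(\tau)=\int_0^\tau e^{\nu B}JAJ^*e^{\nu B^*}d\nu=\delta_{\sqrt\tau}\,\Cv_A(1)\,\delta_{\sqrt\tau}.
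\end{equation}
The matrices $J,BJ,\dots,B^rJ$ have ranges spanning $\R^d$, because every product $B_j\cdots B_1$ is onto. Hence $\Cv_I(1)>0$, and $C^{-1}I\le\Cv_A(1)\le CI$. Let $\Gamma_\tau$ be the centred Gaussian density with covariance $\Cv_A(\tau)$, and set
\[
 P^A_\tau g(y)=\int_{\R^d}\Gamma_\tau(\xi-e^{\tau B}y)\,g(\xi)\,d\xi .
\]
If $g$ is continuous and bounded by a weight, we let $P_\tau^A$ act on its distributional derivatives by moving them onto the kernel. A change of variables gives
\begin{equation}\label{eq:ibp}
 P^A_\tau\p^\alpha g(y)=(-1)^{|\alpha|}\tau^{-|\alpha|_B/2}\int_{\R^d}\p^\alpha\Gamma_1(\eta)\,g(e^{\tau B}y+\delta_{\sqrt\tau}\eta)\,d\eta .
\end{equation}
Since $\kappa<2$, for each fixed $\alpha$ we obtain, uniformly in $A$,
\begin{equation}\label{eq:smoothing}
 |g|\le w\quad\Longrightarrow\quad|P^A_\tau\p^\alpha g|\le\tau^{-|\alpha|_B/2}\,w,\qquad 0<\tau\le1.
\end{equation}

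\section{The expansion and its error bounds}

The following two hypotheses complete the setting of \cite{PPP17}.

\begin{assumption}\label{assC}
Each of $a_{ij},a_i$ lies in $C_B^{N,1}$, with norm at most $M$.
\end{assumption}

\begin{assumption}\label{assD}
The payoff $\varphi$ is continuous and $|\varphi(y)|\le\Lambda\exp(\Lambda|y|^\kappa)$ for some $\Lambda>0$; this includes sub-exponential growth. The function $u$ in \eqref{eq:u} is well defined and bounded on $[0,T]\times D$. On $D$, the payoff agrees with some $\psi\in C_B^k(\R^d)$, where $0\le k\le2r+1$.
\end{assumption}

Fix $\bar z=(t,x)$ with $0\le t<T$, and let
\[
 \Kc_n=Y+\frac12\sum_{i,j\le p_0}\TT_n(a_{ij},\bar z)\,\p_{ij}+\sum_{i\le p_0}\TT_{n-1}(a_i,\bar z)\,\p_i,\qquad 0\le n\le N.
\]
The terms $u_0,\dots,u_N$ of the expansion are defined as the unique non-rapidly increasing solutions, on the whole space and up to time $T$, of
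\begin{equation}\label{eq:un}
 \begin{cases}\Kc_0u_0=0,\\ u_0(T,\cdot)=\varphi,\end{cases}
 \qquad\qquad
 \begin{cases}\Kc_0u_n=-\sum_{m=1}^n(\Kc_m-\Kc_{m-1})u_{n-m},\\ u_n(T,\cdot)=0,\end{cases}\quad n\ge1.
\end{equation}
They depend on $\bar z$. The approximation is their sum at that same point, $U_N(t,x)=\sum_{n=0}^Nu_n(t,x)$, and $U_N(T,\cdot)=\varphi$.

\begin{theorem}[{\cite[Theorem 3.5]{PPP17}}]\label{th:main}
Under Assumptions \ref{assA}, \ref{assB}, \ref{assC} and \ref{assD}, for every compact $K\subset D$,
\begin{equation}\label{eq:main}
 |u(t,x)-U_N(t,x)|\le C(T-t)^{\frac{N+k+1}{2}},\qquad (t,x)\in[0,T]\times K.
\end{equation}
The constant depends only on $M,\mu,B,T,N$, on $K$ as a subset of $D$, on $\|\psi\|_{C_B^k}$ and $\|u\|_{L^\infty([0,T]\times D)}$, and on the growth constants $\Lambda,\kappa$.
\end{theorem}

\begin{remark}
The growth constants are not listed in the statement in \cite{PPP17}, although the size of $\varphi$ outside $D$ also enters the proof given there. Some such dependence is unavoidable. Take \eqref{eq:BS} with $D=\,]1,2[\,\times\R$ and $\varphi=\lambda\chi$, where $\chi\ge0$ is a bump function supported in $\{x_1<0\}$. Then $\psi=0$ and $u=0$ on $[0,T]\times D$, whereas $U_0(t,x)$ is a non-zero multiple of $\lambda$ for $t<T$. If $\varphi=\psi$ everywhere, the growth is controlled by the other quantities in the list.
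\end{remark}

We now pass to unit scale. Put $\eps=\sqrt{T-t}$ and
\[
 \Phi(s,y)=\bar z\circ\delta_\eps(s,y)=\big(t+\eps^2s,\ e^{\eps^2sB}x+\delta_\eps y\big).
\]
The chain rule gives $Y(g\circ\Phi)=\eps^2(Yg)\circ\Phi$ and $\p_i(g\circ\Phi)=\eps(\p_ig)\circ\Phi$ for $i\le p_0$. Also $\TT_n(a,\bar z)\circ\Phi=\sum_{m\le n}\eps^ma^{[m]}$ by \eqref{eq:Tn}. Thus, in the variables $(s,y)$, the operator $\eps^2\Kc_n$ becomes $\sum_{m\le n}\eps^mL_m$, where
\[
 L_0=Y+\frac12\sum_{i,j\le p_0}a_{ij}(\bar z)\p_{ij},\qquad
 L_m=\frac12\sum_{i,j\le p_0}a_{ij}^{[m]}\p_{ij}+\sum_{i\le p_0}a_i^{[m-1]}\p_i,\quad m\ge1.
\]
Likewise $\eps^2\Kc$ becomes an operator $L$ which, for each $0\le n\le N$, can be written as
\begin{equation}\label{eq:L}
 L=\sum_{m=0}^n\eps^mL_m+\eps^{n+1}\Rc_n,\qquad
 \Rc_n=\frac12\sum_{i,j\le p_0}\rho_n[a_{ij}]\,\p_{ij}+\sum_{i\le p_0}\rho_{n-1}[a_i]\,\p_i .
\end{equation}
Here $\rho_n[a]=\eps^{-n-1}\big(a-\TT_n(a,\bar z)\big)\circ\Phi$ is the rescaled Taylor remainder. By \eqref{eq:taylor},
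\begin{equation}\label{eq:rho}
 |\rho_n[a](z)|\le C\|z\|_B^{n+1},\qquad -1\le n\le N.
\end{equation}
For a datum $f$, the counterpart of \eqref{eq:un} on $[0,1[\,\times\R^d$ is
\begin{equation}\label{eq:vn}
 \sum_{m=0}^nL_mv_{n-m}=0\quad(0\le n\le N),\qquad v_0(1,\cdot)=f,\qquad v_n(1,\cdot)=0\quad(n\ge1).
\end{equation}

Finally, write $\mathbf a=(a_1,\dots,a_{p_0})$ and let $\tilde X$ be any weak solution on $[t,T]$ of the equation associated with $\Ac$ on the whole space,
\begin{equation}\label{eq:sde}
 d\tilde X_s=B\tilde X_s\,ds+J\big(\mathbf a(s,\tilde X_s)\,ds+A_0^{1/2}(s,\tilde X_s)\,d\tilde W_s\big),\qquad\tilde X_t=x.
\end{equation}
Define $(Z_s)_{0\le s\le1}$ by $\Phi(s,Z_s)=(t+\eps^2s,\tilde X_{t+\eps^2s})$. The process $(s,Z_s)$ has generator $L$. Explicitly, with the rescaled Brownian motion $W$,
\begin{equation}\label{eq:Z}
 dZ_s=BZ_s\,ds+J(b_s\,ds+S_s\,dW_s),\qquad Z_0=0,
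\end{equation}
where $b_s=\eps\,\mathbf a(\Phi(s,Z_s))$ and $S_s=A_0^{1/2}(\Phi(s,Z_s))$ are bounded by $C$.

\begin{theorem}\label{th:unit}
Let Assumptions \ref{assA}, \ref{assB} and \ref{assC} hold, and let $f$ be continuous with $|f|\le w$. Then
\[
 \Big|\Eb[f(Z_1)]-\sum_{n=0}^N\eps^nv_n(0,0)\Big|\le C\eps^{N+1}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{th:unit}}

We need two propositions. The first involves only Gaussian integrals and is proved in \ref{app}.

\begin{proposition}\label{prop:vn}
Problems \eqref{eq:vn} have solutions $v_n$ that are continuous on $[0,1]\times\R^d$ and smooth for $s<1$, with
\[
 |\p^\beta v_n(s,y)|\le(1-s)^{-|\beta|_B/2}\,w(y),\qquad 0\le s<1,\quad|\beta|\le3.
\]
\end{proposition}

The second is the Euler step. It uses the following moment bounds.

\begin{lemma}\label{lem:moments}
For every weight, $\Eb[\sup_{s\le1}w(Z_s)]\le C$. Moreover, let $a$ be one of the coefficients of $\Ac$ in Assumption \ref{assC}, let $0\le n\le N$, and put $\varrho_s=\rho_n[a](s,Z_s)$. Then, for $p\ge2$,
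\begin{equation}\label{eq:holder}
 \|\varrho_s\|_p\le C,\qquad\|S_s-S_{s-h}\|_p+\|\varrho_s-\varrho_{s-h}\|_p\le C\sqrt h,\qquad 0\le h\le s\le1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Z}, $e^{-sB}Z_s$ is the sum of a bounded process and a continuous martingale with bounded quadratic variation. The exponential martingale inequality gives $\Pb(\sup_s|Z_s|>\lambda)\le Ce^{-\lambda^2/C}$. This proves the first claim and, by \eqref{eq:rho}, the bound on $\|\varrho_s\|_p$.

By \eqref{eq:expB}, the $l$-th row of $e^{\nu B}J$ is bounded by $Ch^{(\sigma_l-1)/2}$ for $0\le\nu\le h$. For any bounded progressively measurable matrix process $H$, the Burkholder--Davis--Gundy inequality therefore yields
\begin{equation}\label{eq:bdg}
 \Big\|\Big(\int_{s-h}^se^{(s-\nu)B}J(b_\nu\,d\nu+H_\nu\,dW_\nu)\Big)_l\Big\|_p\le Ch^{\sigma_l/2}\Big(\sqrt h+\sup_{s-h\le\nu\le s}\|H_\nu\|_p\Big).
\end{equation}
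For $H=S$ the integral equals $Z_s-e^{hB}Z_{s-h}$. Hence $(s,Z_s)=(s-h,Z_{s-h})\circ\zeta$, where $\|\zeta\|_B$ has $L^p$ norm at most $C\sqrt h$ for every $p$. By H\"older's inequality it remains to prove, for $\rho=\rho_n[a]$ and all $z,\zeta$, that
\begin{align}
 |A_0^{1/2}(\Phi(z\circ\zeta))-A_0^{1/2}(\Phi(z))|&\le C\|\zeta\|_B,\label{eq:lipS}\\
 |\rho(z\circ\zeta)-\rho(z)|&\le C\|\zeta\|_B\,(1+\|z\|_B+\|\zeta\|_B)^{n+1}.\label{eq:liprho}
\end{align}
Note that $\Phi(z\circ\zeta)=\Phi(z)\circ\delta_\eps\zeta$. Estimate \eqref{eq:lipS} follows from \eqref{eq:taylor} at order zero, since the square root is Lipschitz on the matrices $A\ge\mu MI$.

For $\|\zeta\|_B>1$, estimate \eqref{eq:liprho} follows from \eqref{eq:rho}. For $\|\zeta\|_B\le1$, apply \eqref{eq:taylor} with centre $\Phi(z)$ to get
\[
 |\rho(z\circ\zeta)-Q(\zeta)|\le C\|\zeta\|_B^{n+1},\qquad
 Q(\zeta):=\eps^{-n-1}\big(\TT_n(a,\Phi(z))-\TT_n(a,\bar z)\big)(\Phi(z\circ\zeta)).
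\]
The polynomial $Q$ has bounded degree and $Q(0)=\rho(z)$. By the last inequality and \eqref{eq:rho}, it is bounded by $C(1+\|z\|_B)^{n+1}$ on $\{\|\zeta\|_B\le1\}$, and so are its coefficients. Each non-constant monomial is at most $\|\zeta\|_B$ in absolute value on that set, and \eqref{eq:liprho} follows.
\end{proof}

\begin{proposition}\label{prop:euler}
Let $0\le s<1$ and $\tau=1-s$. Let $g\in C^3(\R^d)$ satisfy $|\p^\beta g|\le\tau^{-|\beta|_B/2}w$ for $|\beta|\le3$. Then, for $\varrho$ as in Lemma \ref{lem:moments} and $i,j\le p_0$,
\[
 \big|\Eb[\varrho_s\,\p_{ij}g(Z_s)]\big|\le C\tau^{-\theta},\qquad\theta:=\frac{2r+3}{2r+4}<1.
\]
\end{proposition}

\begin{proof}
For $s\le1/2$ this is immediate from Lemma \ref{lem:moments}. For $s>1/2$, put $h=\tau^\theta/2<s$ and
\[
 \hat Z=e^{hB}Z_{s-h}+\int_{s-h}^se^{(s-\nu)B}JS_{s-h}\,dW_\nu .
\]
Estimate \eqref{eq:bdg} with $H_\nu=S_\nu-S_{s-h}$, together with \eqref{eq:holder}, gives
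\begin{equation}\label{eq:eulererror}
 \|(Z_s-\hat Z)_l\|_p\le Ch^{(\sigma_l+1)/2},\qquad 1\le l\le d.
\end{equation}
Given the past at time $s-h$, the vector $\hat Z$ is Gaussian with mean $e^{hB}Z_{s-h}$ and covariance $\Cv_A(h)$, where $A=S_{s-h}^2$. In particular $\|w(\hat Z)\|_p\le C$, by \eqref{eq:smoothing} with $\alpha=0$ and Lemma \ref{lem:moments}. Conditioning also gives
\[
 \Eb[\varrho_s\p_{ij}g(Z_s)]
 =\Eb\big[(\varrho_s-\varrho_{s-h})\p_{ij}g(Z_s)\big]
 +\Eb\big[\varrho_{s-h}\big(\p_{ij}g(Z_s)-\p_{ij}g(\hat Z)\big)\big]
 +\Eb\big[\varrho_{s-h}\,(P^A_h\p_{ij}g)(Z_{s-h})\big].
\]
We use \eqref{eq:holder} in the first term, the mean value theorem and \eqref{eq:eulererror} in the second, and \eqref{eq:smoothing} in the third. By H\"older's inequality, the three terms are bounded respectively by
\[
 Ch^{1/2}\tau^{-1},\qquad C\sum_{l=1}^dh^{(\sigma_l+1)/2}\,\tau^{-1-\sigma_l/2},\qquad Ch^{-1}.
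\]
The last bound is $C\tau^{-\theta}$. The other terms are multiples of $\tau^{\theta(\sigma+1)/2-1-\sigma/2}$ with $0\le\sigma\le2r+1$. This exponent decreases in $\sigma$ and equals $-\theta$ at $\sigma=2r+1$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unit}]
Let $V=\sum_{n=0}^N\eps^nv_n$. Apply \eqref{eq:L} at order $N-n$ to $v_n$. The terms of order at most $N$ in $\eps$ cancel by \eqref{eq:vn}, leaving
\[
 LV=\eps^{N+1}\sum_{n=0}^N\Rc_{N-n}v_n .
\]
Evaluate at $(s,Z_s)$ and take expectations. By Propositions \ref{prop:vn} and \ref{prop:euler}, each second-order term of the sum contributes at most $C(1-s)^{-\theta}$. By Proposition \ref{prop:vn}, \eqref{eq:rho} and Lemma \ref{lem:moments}, each first-order term contributes at most $C(1-s)^{-1/2}\le C(1-s)^{-\theta}$.

Now apply It\^o's formula on $[0,s]$, $s<1$. The stochastic integral is a martingale, again by Proposition \ref{prop:vn} and Lemma \ref{lem:moments}, so
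\[
 \big|\Eb[V(s,Z_s)]-V(0,0)\big|=\Big|\int_0^s\Eb[LV(\nu,Z_\nu)]\,d\nu\Big|\le C\eps^{N+1}\int_0^1(1-\nu)^{-\theta}d\nu\le C\eps^{N+1}.
\]
Since $V$ is continuous, $|V|\le w$ and $V(1,\cdot)=f$, dominated convergence as $s\to1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Constants and weights may now depend on all the quantities listed in the theorem. Let $x\in K$, $t<T$ and $R=\frac12\min\{1,\mathrm{dist}(K,\R^d\setminus D)\}$. For $0\le s\le1$ we have $|e^{\eps^2sB}x+\delta_\eps y-x|\le C\eps(1+|y|)$, so that
\begin{equation}\label{eq:far}
 |e^{\eps^2sB}x+\delta_\eps y-x|\ge R\quad\Longrightarrow\quad1\le C\eps(1+|y|).
\end{equation}
This implication localizes both the payoff and the process.

\medskip\noindent\emph{The payoff.} Put $x_T=e^{\eps^2B}x$ and
\[
 f(y)=\eps^{-k}\big(\varphi(x_T+\delta_\eps y)-\psi(x_T)\big).
\]
We claim that $|f|\le w$. If $x_T+\delta_\eps y\in D$, then $|f(y)|\le2\|\psi\|_{C_B^k}(1+[y]_B)^k$. Otherwise $\eps^{-k}\le C(1+|y|)^k$ by \eqref{eq:far}, and the claim follows from the growth of $\varphi$ and from $|\psi(x_T)|\le|\varphi(x)|+C\|\psi\|_{C_B^k}$.

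The operators $L_m$ annihilate constants. Comparing \eqref{eq:un} with \eqref{eq:vn}, we therefore find $u_0\circ\Phi=\psi(x_T)+\eps^kv_0$ and $u_n\circ\Phi=\eps^{k+n}v_n$ for $n\ge1$. Moreover $\varphi(\tilde X_T)=\psi(x_T)+\eps^kf(Z_1)$. For every weak solution of \eqref{eq:sde}, Theorem \ref{th:unit} now gives
\begin{equation}\label{eq:global}
 \big|\Eb[\varphi(\tilde X_T)]-U_N(t,x)\big|\le C\eps^{N+k+1}.
\end{equation}

\medskip\noindent\emph{The process.} For a path starting from $x$ at time $t$, let $T_R$ be the first time its distance from $x$ reaches $R$, capped at $T$. Up to $T_R$, the process $X$ solves the martingale problem for $\Ac$. We continue it by the standard concatenation. The coefficients of \eqref{eq:sde} are continuous with linear growth, so Skorokhod's theorem \cite[Section IV.2]{IW}, with time as an extra coordinate, gives a weak solution started from the law of $(T_R,X_{T_R})$. Condition it on its starting point and attach it to $X$ at time $T_R$ \cite[Theorem 6.1.2]{SV}. The result is a weak solution $\tilde X$ of \eqref{eq:sde} which, stopped at $T_R$, has the same law as $X$ stopped at $T_R$.

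By the strong Markov property of $X$, we have $u(t,x)=\Eb[u(T_R,\tilde X_{T_R})]$. On $\{T_R=T\}$ the integrand equals $\varphi(\tilde X_T)$. On $\{T_R<T\}$ we have $1\le C\eps(1+\sup_s|Z_s|)$ by \eqref{eq:far}. Since $\tilde X_{T_R}\in D$ and $|\varphi(\tilde X_T)|\le w(Z_1)$, Lemma \ref{lem:moments} gives
\begin{align*}
 \big|u(t,x)-\Eb[\varphi(\tilde X_T)]\big|
 &\le\Eb\Big[\mathbf 1_{\{T_R<T\}}\big(\|u\|_{L^\infty([0,T]\times D)}+w(Z_1)\big)\Big]\\
 &\le C\eps^{N+k+1}\,\Eb\Big[\big(1+\sup_{s\le1}|Z_s|\big)^{N+k+1}w(Z_1)\Big]\le C\eps^{N+k+1}.
\end{align*}
Together with \eqref{eq:global}, this is \eqref{eq:main}.\qed

\begin{remark}
If $D=\R^d$, we can take $\tilde X=X$, and \eqref{eq:far} is never used. Then \eqref{eq:main} holds for all $x\in\R^d$, with a constant depending only on $M,\mu,B,T,N$ and $\|\varphi\|_{C_B^k}$. This recovers the global bound on $u-U_N$ in \cite[Theorem 3.8]{PPP17}. The supplementary statements of that paper on densities, sensitivities and small noise are not considered here.
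\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:vn}}\label{app}

Write $\tau=1-s$, and let $P_\tau$ and $\Cv(\tau)$ correspond to $A=A_0(\bar z)$. For $q\in\N_0$, let $\Vc_q$ be the linear span of the functions
\[
 \tau^l\,P_\tau\p^\alpha(y^\gamma f),\qquad l\in\N_0,\quad\alpha,\gamma\in\N_0^d,\quad|\alpha|_B-2l\le q.
\]
These functions are smooth for $s<1$ and, by \eqref{eq:smoothing}, bounded by $\tau^{-q/2}w$. For $g=\p^\alpha(y^\gamma f)$ we have
\begin{align}
 \nabla P_\tau g&=e^{\tau B^*}P_\tau\nabla g,\label{eq:id1}\\
 y\,P_\tau g&=e^{-\tau B}\big(P_\tau(yg)-\Cv(\tau)P_\tau\nabla g\big),\label{eq:id2}\\
 L_0\big(\tau^{l+1}P_\tau g\big)&=-(l+1)\,\tau^lP_\tau g.\label{eq:id3}
\end{align}
These follow, in order, from the chain rule, from $\eta\,\Gamma_\tau(\eta)=-\Cv(\tau)\nabla\Gamma_\tau(\eta)$, and from the backward equation $L_0P_\tau g=0$.

By \eqref{eq:id1} and \eqref{eq:expB}, the derivative $\p_j$ maps $\Vc_q$ into $\Vc_{q+\sigma_j}$. Multiplication by $s=1-\tau$ preserves $\Vc_q$. So does multiplication by $y_i$, by \eqref{eq:id2}. Indeed, $e^{-\tau B}$ is a polynomial in $\tau$; we have $y_i\p^\alpha F=\p^\alpha(y_iF)-\alpha_i\p^{\alpha-e_i}F$; and by \eqref{eq:cov} the entry $\Cv(\tau)_{ij}$ is a multiple of the integer power $\tau^{(\sigma_i+\sigma_j)/2}$, which more than compensates for the derivative $\p_j$. Therefore
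\[
 L_m\Vc_0\subseteq\Vc_2,\qquad m\ge1.
\]

We construct $v_n\in\Vc_0$ by induction. The function $v_0=P_\tau f$ tends to $f$ locally uniformly as $\tau\to0$. Given $v_0,\dots,v_{n-1}\in\Vc_0$, the function $\sum_{m=1}^nL_mv_{n-m}$ is a finite combination $\sum c\,\tau^lP_\tau g$ of generators of $\Vc_2$. Set
\[
 v_n=\sum\frac{c}{l+1}\,\tau^{l+1}P_\tau g\ \in\Vc_0 .
\]
By \eqref{eq:id3}, this solves the equation in \eqref{eq:vn}. Each of its terms tends to zero locally uniformly as $\tau\to0$. For $\alpha=0$ this is due to the factor $\tau^{l+1}$. For $\alpha\ne0$ we have $\tau^{l+1-|\alpha|_B/2}\le1$, and the integral in \eqref{eq:ibp} tends to $y^\gamma f(y)\int\p^\alpha\Gamma_1=0$ because $f$ is continuous.

Finally $\p^\beta v_n\in\Vc_{|\beta|_B}$, which gives the stated bound. It is uniform in $\bar z$ and $\eps$, since the construction takes a number of steps bounded in terms of $N$ and $B$, and the coefficients of the $L_m$ and the entries of $\Cv(1)$ are bounded by $C$.\qed

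\end{document}
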